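# Excitation thresholds and chiral discrete solitons in optical lattices with rational and irrational magnetic flux

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider repulsive Bose-Einstein condensates in a uniform artificial magnetic field, on ladders with any number of legs and on the full square lattice. Two-dimensional lattice solitons usually require a minimum particle number. We prove that, in every gap of the Hofstadter spectrum, this threshold vanishes if and only if the flux per plaquette is an irrational multiple of $2\pi$. Above the highest band, stable solitons exist at every particle number on every ladder, and on the plane at every irrational flux. At flux $2\pi p/q$ their planar threshold is positive and $O(q^{-2/3})$. For unequal hoppings it is exponentially small in $q$, and we find the exact rate. For $0<|\phi|\le\pi/2$ these solitons always carry counter-propagating currents.

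## I. Introduction

Artificial gauge fields have made the Harper-Hofstadter model [1] accessible to neutral atoms, both in two-dimensional optical lattices [2] and in ladders, where chiral currents have been observed [3]. Interactions add self-localization to this setting. Ye *et al.* [4] found discrete solitons with chiral edge currents above the highest band of a three-leg ladder. Their evidence is numerical, and it establishes linear stability for two solitons at flux $\phi=\pi/2$.

Self-localization is harder in two dimensions. Without a field, solitons of the cubic lattice equation have an excitation threshold [5], which Weinstein characterized variationally [6]. Periodic lattices support solitons in their spectral gaps [7], but in two dimensions the particle number tends to a positive limit at a nondegenerate band edge [8]. For the Harper-Hofstadter model, Ashfield *et al.* [9] recently computed gap solitons at $\phi=\pi/2$ and again found a minimum power.

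Incommensurability can change this picture. Thresholdless solitons have been observed in moiré lattices, where they grow out of localized linear modes [10]. That mechanism is absent in the planar Harper-Hofstadter model, whose integrated density of states is continuous [11] and which therefore has no normalizable eigenstate. For the linear problem of a weak trap, scaling arguments and numerics indicate that binding is enhanced at irrational flux [12]. Two questions arise. (1) For which fluxes and gaps do planar solitons have a threshold? (2) For which widths, fluxes and particle numbers can stable chiral solitons be proved to exist?

In this paper we answer the first question completely: in every gap and for all hopping strengths, a threshold is present exactly when $\phi/2\pi$ is rational. For the second question, we prove existence and nonlinear stability of the energy maximizers at all widths and fluxes, estimate their threshold, and establish their chirality in a range that includes the parameters of Ref. [4]. The main new step is a construction of two wave packets at each gap edge, of which at least one is much more concentrated than a two-dimensional Bloch packet of the same energy.

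Section II gives the model and the precise results. Section III treats the linear states near the gap edges. Section IV determines when gap solitons have a threshold, Sec. V deals with stability and chirality, and Sec. VI concludes.

## II. Model

The sites are $(l,m)$ with $l\in\mathbb Z$. On a ladder, $m$ takes $M\ge2$ consecutive values and the amplitudes vanish outside. On the plane, $m\in\mathbb Z$. After the amplitudes are multiplied by $(-1)^{l+m}$, the mean-field equation of Ref. [4] reads

$$
i\dot\Psi=H\Psi+g|\Psi|^2\Psi,\tag{1}
$$

$$
(H\Psi)_{l,m}=J\left(e^{im\phi}\Psi_{l+1,m}+e^{-im\phi}\Psi_{l-1,m}\right)+K\left(\Psi_{l,m+1}+\Psi_{l,m-1}\right),
$$

with $J,K,g>0$. We write $\|\cdot\|_p$ for the $\ell^p$ norm and omit the index when $p=2$. Equation (1) has global solutions in $\ell^2$, and it conserves

$$
N=\|\Psi\|^2,\qquad \mathcal E=\langle\Psi,H\Psi\rangle+\frac g2\|\Psi\|_4^4 .
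$$

The currents along the legs and rungs are

$$
j_{l,l+1;m}=-2J\,\mathrm{Im}\left(e^{im\phi}\Psi_{l,m}^*\Psi_{l+1,m}\right),\qquad
j_{l;m,m+1}=-2K\,\mathrm{Im}\left(\Psi_{l,m}^*\Psi_{l,m+1}\right).
$$

The map $\Psi_{l,m}\mapsto\Psi_{l+1,m}$ is a symmetry, and on the plane so is $\Psi_{l,m}\mapsto e^{il\phi}\Psi_{l,m+1}$. We call both translations.

A *soliton* is a nonzero $\ell^2$ solution of

$$
(\mu-H)\Psi=g|\Psi|^2\Psi \tag{2}
$$

with $\mu$ outside the spectrum $\sigma(H)$. It decays exponentially by the Combes-Thomas estimate [13]. A *fundamental soliton* is a maximizer of $\mathcal E$ at fixed $N$. With $E_*=\max\sigma(H)$, we define, as in Ref. [6],

$$
N_c=\frac2g\,\inf_{\Psi\ne0}\frac{\langle\Psi,(E_*-H)\Psi\rangle\,\|\Psi\|^2}{\|\Psi\|_4^4}.\tag{3}
$$

A *gap* is a component $(E,E')$ of $\mathbb R\setminus\sigma(H)$ with $E$ finite. This includes the semi-infinite gap $(E_*,\infty)$. We call the flux rational or irrational according to $\phi/2\pi$, take fractions $p/q$ in lowest terms, and put $\kappa=\min(J,K)/\max(J,K)$. Positive constants $c,C$ may depend on $J$, $K$, $\phi$ and the gap.

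**Result A (all gaps).** *On the plane there is a soliton for every $\mu$ in every gap. The infimum of $N$ over the solitons of a given gap is zero if and only if the flux is irrational. In that case, for every sufficiently large continued-fraction denominator $q$ of $\phi/2\pi$, there is a soliton with*

$$
\mu=E+Jq^{-2},\qquad gN\le Cq^{-1/3}.\tag{4}
$$

**Result B (stable solitons).** *Fundamental solitons exist for $N>N_c$ and do not exist for $0<N<N_c$. For $N>N_c$ they have $\mu>E_*$, each is spectrally stable, and their set is stable under Eq. (1) in $\ell^2$. On every ladder, and on the plane at irrational flux, $N_c=0$. On the plane at $\phi=2\pi p/q$,*

$$
0<gN_c\le4\pi\sqrt{JK}\;\kappa^{(q-1)/2}\,q^{-2/3}.\tag{5}
$$

*Along any sequence of fractions $p/q$ with an irrational limit,*

$$
q^{-1}\ln N_c\to\tfrac12\ln\kappa.\tag{6}
$$

**Result C (chirality).** *On any ladder or on the plane, every fundamental soliton has two legs that carry nonzero currents in opposite directions, provided either $0<|\phi|\le\pi/2$, or $\sin\phi\neq0$ and $N$ is sufficiently large.*

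## III. Band-gap structure

In this section we work on the plane. On states $e^{i\theta l}y_m$ and $e^{-im(l\phi-\eta)}z_l$, the operator $H$ acts respectively as

$$
\begin{aligned}
(h_\theta y)_m&=K(y_{m+1}+y_{m-1})+2J\cos(\theta+m\phi)\,y_m,\\
(\tilde h_\eta z)_l&=J(z_{l+1}+z_{l-1})+2K\cos(l\phi-\eta)\,z_l .
\end{aligned}
$$

These two Harper operators are related by Aubry duality [14]. We will twice use the following case of Hölder's inequality:

$$
\|y\|_1^2\,\|y\|_4^4\ge1\qquad\text{if }\|y\|=1.\tag{7}
$$

### Rational flux

For $\phi=2\pi p/q$, the Bloch matrix acts on $q$-periodic sequences by

$$
(H(k)a)_m=2J\cos(k_1+m\phi)a_m+K(e^{ik_2}a_{m+1}+e^{-ik_2}a_{m-1}).
$$

Chambers' formula [15] states that

$$
\det(x-H(k))=\Delta(x)-2J^q\cos qk_1-2K^q\cos qk_2,\tag{8}
$$

where the monic polynomial $\Delta$ does not depend on $k$. Thus $\sigma(H)=\{x\in\mathbb R:|\Delta(x)|\le S\}$ with $S=2J^q+2K^q$. By the Cayley-Hamilton theorem,

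$$
\Delta(H)=J^q(X+X^{-1})+K^q(Y+Y^{-1}),
$$

where $X$ and $Y$ shift $l$ and $m$ by $q$.

On a chain, summing the differences of $|f|^2$ gives $\max|f|^2\le\|f\|\,\|\nabla|f|\|$. We use this in

$$
\|f\|_4^4\le\Big(\sum_m\max_l|f_{l,m}|^2\Big)\Big(\sum_l\max_m|f_{l,m}|^2\Big)
$$

on each sublattice of spacing $q$, and sum with the Cauchy-Schwarz inequality. For $\tau=\pm1$ this gives

$$
\|\Psi\|_4^4\le\|\Psi\|^2\,\|(1-\tau X)\Psi\|\,\|(1-\tau Y)\Psi\|.
$$

Therefore

$$
\begin{aligned}
\langle\Psi,(S-\tau\Delta(H))\Psi\rangle&=J^q\|(1-\tau X)\Psi\|^2+K^q\|(1-\tau Y)\Psi\|^2\\
&\ge 2(JK)^{q/2}\,\|\Psi\|_4^4/\|\Psi\|^2 .
\end{aligned}\tag{9}
$$

### Irrational flux

Fix a gap $(E,E')$. We will show that, for every large continued-fraction denominator $q$ of $\phi/2\pi$, there is a state $\Phi$ with

$$
\|\Phi\|=1,\qquad\langle\Phi,|H-E|\Phi\rangle\le Cq^{-2},\qquad\|\Phi\|_4^4\ge cq^{-5/3}.\tag{10}
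$$

A two-dimensional Bloch packet with this energy has $\|\Phi\|_4^4$ of order $q^{-2}$ only.

Choose $E<\nu<\nu'<E'$ and put

$$
T=(H-E)(H-\nu'),\qquad T_\theta=(h_\theta-E)(h_\theta-\nu').
$$

At irrational flux, $\sigma(h_\theta)=\sigma(H)$ for all $\theta$. Hence $T_\theta\ge0$ and $T\ge c|H-E|$.

We use two standard facts, which follow from Johnson's theorem and the characterizations of uniform hyperbolicity [16].

1. Since $E\in\sigma(H)$, for some $\theta$ the equation $h_\theta v=Ev$ has a nonzero bounded real solution. We fix this $\theta$ and $v$.
2. Since $\nu\notin\sigma(H)$, the initial data $(u_0,u_{-1})$ of the solutions of $h_\vartheta u=\nu u$ that decay exponentially at $-\infty$ form a line in $\mathbb R^2$. This line depends continuously on $\vartheta$, and the transfer matrix carries it to the line at $\vartheta+\phi$.

Let $\mathbf e(\vartheta)=(e_1,e_2)$ be a continuous, $4\pi$-periodic unit vector on that line. The transfer matrix maps $\mathbf e(\vartheta)$ to $\lambda(\vartheta)\mathbf e(\vartheta+\phi)$. The factor $\lambda$ is continuous and never zero, so it has a fixed sign $\varsigma$. The decaying solution at phase $\theta$ therefore has the form

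$$
(u_m,u_{m-1})=\varsigma^m\rho_m\,\mathbf e(\theta+m\phi),\qquad \rho_m>0,\qquad c\le\rho_{m+1}/\rho_m\le C.\tag{11}
$$

*A cutoff estimate.* Let a real sequence $\zeta$ satisfy $(h_\theta\zeta)_m=x_m\zeta_m$, with $x_m$ real and bounded. Let $\beta$ be a real cutoff that varies on finitely many sites and has $\beta\zeta\in\ell^2$. The commutator $d=[h_\theta,\beta]\zeta$ satisfies

$$
d_m=K\sum_\pm(\beta_{m\pm1}-\beta_m)\zeta_{m\pm1},\qquad
\langle\beta\zeta,d\rangle=-K\sum_m(\beta_{m+1}-\beta_m)^2\zeta_m\zeta_{m+1}.
$$

Suppose that $x_m=E$ wherever $d_m\ne0$. Expanding $\langle(h_\theta-E)\beta\zeta,(h_\theta-\nu')\beta\zeta\rangle$ then gives

$$
0\le\langle\beta\zeta,T_\theta\beta\zeta\rangle\le\sum_m(x_m-E)(x_m-\nu')\beta_m^2\zeta_m^2+C\sum_m(\beta_{m+1}-\beta_m)^2(\zeta_m^2+\zeta_{m+1}^2).\tag{12}
$$

*The Wronskian has a fixed sign.* This step follows the idea of renormalized oscillation theory [17]. The Wronskian $W_m=K(u_{m-1}v_m-u_mv_{m-1})$ obeys

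$$
W_{m+1}-W_m=(E-\nu)u_mv_m.\tag{13}
$$

Suppose that $W_nW_{n+1}\le0$ for some $n$. Then $W_n+(E-x_n)u_nv_n=0$ for some $x_n\in[E,\nu]$. Set $x_m=\nu$ for $m<n$ and $x_m=E$ for $m>n$. Let $\zeta$ be the solution of $(h_\theta\zeta)_m=x_m\zeta_m$ that equals $u$ for $m\le n$.

By the choice of $x_n$, the Wronskian of $\zeta$ and $v$ vanishes at $n+1$. Hence $\zeta$ is a multiple of $v$ for $m\ge n$, and it is bounded. In Eq. (12), take $\beta=1$ for $m\le n+1$ and let it decrease linearly to zero over the next $L$ sites. The last sum is $O(1/L)$, while the first is at most

$$
(\nu-E)(\nu-\nu')\sum_{m<n}u_m^2<0 .
$$

For large $L$ this is a contradiction. Replacing $v$ by $-v$ if necessary, we conclude that for all $m$

$$
\omega_m:=\frac{W_m}{K\rho_m}=\varsigma^m\left[e_2(\theta+m\phi)v_m-e_1(\theta+m\phi)v_{m-1}\right]>0.\tag{14}
$$

The component of $(v_m,v_{m-1})$ perpendicular to $\mathbf e(\theta+m\phi)$ has modulus $\omega_m$. By Eq. (13), the parallel component has modulus $|W_{m+1}-W_{m-1}|/[(\nu-E)\rho_m]$. With Eq. (11) we obtain

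$$
|v_m|\le C(\omega_{m-1}+\omega_m+\omega_{m+1}),\qquad \omega_m\le|v_m|+|v_{m-1}|.\tag{15}
$$

*A profile with a large Fourier coefficient.* Let $L=\lfloor q/4\rfloor\ge5$. Since $v$ is bounded, we can choose $n$ so that $\sum_{|m-n|\le L/2}v_m^2$ is at least half of its supremum over $n$. Put

$$
\beta_m=\max(0,1-|m-n|/L),\qquad y=\beta v,
$$

and rescale $v$ so that $\|y\|=1$. Three windows of half-width $L/2$ cover $|m-n|\le L+2$, and $\beta\ge1/2$ for $|m-n|\le L/2$. Consequently

$$
\sum_{|m-n|\le L+2}v_m^2\le24,\qquad \frac1L\sum_{|m-n|\le L+2}|v_m|\le Cq^{-1/2}.\tag{16}
$$

Equation (12) with $x_m\equiv E$ now gives

$$
\langle y,T_\theta y\rangle\le Cq^{-2}.\tag{17}
$$

By Eq. (16), shifting the index of $\beta$ by one in a sum against $|v|$ or $\omega$ costs $O(q^{-1/2})$. Equations (15) and (14) therefore imply

$$
c_0\|y\|_1\le\sum_m\beta_m\omega_m+O(q^{-1/2})=\sum_my_m\,\varsigma^mF(\theta+m\phi)+O(q^{-1/2}),
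$$

where $F(\vartheta)=e_2(\vartheta)-\varsigma e_1(\vartheta+\phi)$ and $c_0>0$ is independent of $q$. Since $\|y\|_1\ge1$, the error is below $c_0\|y\|_1/2$ for large $q$.

Approximate $F$ uniformly, within $c_0/4$, by a fixed trigonometric polynomial in $\vartheta/2$. The resulting sum has modulus at least $c_0\|y\|_1/4$, and it is a fixed finite linear combination of Fourier coefficients of $y$. Hence, for some $\eta$,

$$
|\hat y(\eta)|\ge c\|y\|_1,\qquad \hat y(\eta)=\sum_my_me^{-im\eta}.\tag{18}
$$

*Two wave packets.* Let $r=\pi/(2q)$ and $w_l=(4\pi r)^{-1/2}\int_{-r}^re^{isl}\,ds$. Direct evaluation and Parseval's identity give

$$
\|w\|=1,\qquad w_0^2=\frac1{2q},\qquad\|w\|_4^4=\frac1{3q}.
$$

The first packet is $\Phi^{(1)}_{l,m}=w_le^{i\theta l}y_m$. It is normalized, and

$$
\langle\Phi^{(1)},T\Phi^{(1)}\rangle=\frac1{2r}\int_{-r}^r\langle y,T_{\theta+s}y\rangle\,ds\le\langle y,T_\theta y\rangle+Cr^2\le Cq^{-2}.\tag{19}
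$$

Here the term linear in $s$ integrates to zero, and $\partial_\theta^2T_\theta$ is uniformly bounded.

For the second packet, define on states that occupy finitely many legs

$$
(\Pi\Psi)_l=\sum_me^{im(l\phi-\eta)}\Psi_{l,m}.
$$

Substitution shows that $\Pi H=\tilde h_\eta\Pi$. Both $\Phi^{(1)}$ and $H\Phi^{(1)}$ lie within one set of $q$ consecutive legs, and their momenta along $l$ lie in $[\theta-r,\theta+r]$. For any such state, the $m$th term of $\Pi\Psi$ has momenta in the arc $\theta+m\phi+[-r,r]$.

A continued-fraction denominator satisfies $\mathrm{dist}(j\phi,2\pi\mathbb Z)>\pi/q=2r$ for $0<j<q$. The arcs are thus disjoint, and $\Pi$ preserves inner products between these states. It follows that $z=\Pi\Phi^{(1)}$ satisfies

$$
\|z\|=1,\qquad\langle z,(\tilde h_\eta-E)(\tilde h_\eta-\nu')z\rangle\le Cq^{-2},\qquad z_0=w_0\,\hat y(\eta).
$$

Put $\Phi^{(2)}_{l,m}=z_lw_me^{-im(l\phi-\eta)}$. The argument of Eq. (19), applied to $\tilde h_\eta$, gives $\langle\Phi^{(2)},T\Phi^{(2)}\rangle\le Cq^{-2}$. By Eq. (18),

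$$
\|\Phi^{(1)}\|_4^4=\frac{\|y\|_4^4}{3q},\qquad
\|\Phi^{(2)}\|_4^4\ge\frac{|z_0|^4}{3q}\ge\frac{c\,\|y\|_1^4}{q^3}.
$$

A narrow profile $y$ makes the first packet concentrated, and a wide profile makes the second one concentrated. Quantitatively, Eq. (7) yields

$$
\left(\|\Phi^{(1)}\|_4^4\right)^2\,\|\Phi^{(2)}\|_4^4\ge cq^{-5}.
$$

One of the two packets therefore satisfies Eq. (10).

## IV. Gap solitons

We now prove Result A. Existence follows from the dual variational method, which is standard for indefinite problems [18]. We give the argument because it also controls $N$. For $\mu$ in a gap, put

$$
R=(\mu-H)^{-1},\qquad\Lambda=\sup_{\|f\|_{4/3}=1}\langle f,Rf\rangle .
$$

The supremum is finite because $\|f\|\le\|f\|_{4/3}$. It is positive because part of the spectrum lies below $\mu$.

Along a maximizing sequence, $\langle f,Rf\rangle\le\|R\|\,\|f\|_\infty^{2/3}$, so $\|f\|_\infty$ stays away from zero. After translations, a subsequence converges pointwise, and weakly in $\ell^2$, to some $f\neq0$. Let $t=\|f\|_{4/3}^{4/3}\in(0,1]$. By the Brezis-Lieb lemma [19], the corresponding quantity for the remainder tends to $1-t$. The cross terms of the quadratic form vanish in the limit, so

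$$
\Lambda\le\Lambda\left[t^{3/2}+(1-t)^{3/2}\right].
$$

This forces $t=1$, and $f$ is a maximizer. Its Euler-Lagrange equation is $Rf=\Lambda|f|^{-2/3}f$. Hence $\Psi=(g\Lambda)^{-1/2}|f|^{-2/3}f$ solves Eq. (2), and

$$
gN=\|Rf\|^2/\Lambda^3.\tag{20}
$$

Let the flux be irrational. Take $\mu=E+\delta$ with $\delta=Jq^{-2}\le(E'-E)/2$. Put $\gamma=2/(E'-\mu)$, with $\gamma=0$ in the semi-infinite gap. The spectral theorem gives

$$
|R|\le R+\gamma,\qquad R^2\le|R|/\delta .
$$

Take $\Phi$ from Eq. (10), and choose $f_0$ with $\|f_0\|_{4/3}=1$ and $\langle f_0,\Phi\rangle=\|\Phi\|_4$. The Cauchy-Schwarz inequality gives

$$
\Lambda+\gamma\ge\langle f_0,|R|f_0\rangle\ge\frac{\|\Phi\|_4^2}{\langle\Phi,|\mu-H|\Phi\rangle}\ge cq^{7/6}.
$$

Since $\gamma$ stays bounded, Eq. (20) yields for large $q$

$$
gN\le\frac{\Lambda+\gamma}{\delta\Lambda^3}\le Cq^{2-7/3},
$$

which is Eq. (4).

Now let $\phi=2\pi p/q$, and let $\Psi$ be any soliton. Put $\tau=\operatorname{sgn}\Delta(\mu)$, and let $\Gamma$ be the maximum of $|\Delta'|$ on the convex hull of $\sigma(H)$. For $x\in\sigma(H)$, let $E_x$ be the spectral point nearest to $\mu$ on the same side as $x$. Then $\tau\Delta(E_x)=S$, so

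$$
S-\tau\Delta(x)\le\Gamma|E_x-x|\le\Gamma|\mu-x| .
$$

The state $\Psi'=\operatorname{sgn}(\mu-H)\Psi$ has the same norm as $\Psi$, and the same value of $Z=\langle\Psi,|\mu-H|\Psi\rangle>0$. Applying Eq. (9) to both states, we find

$$
Z=g\langle\Psi',|\Psi|^2\Psi\rangle\le g\|\Psi'\|_4\|\Psi\|_4^3\le\frac{gN\,\Gamma}{2(JK)^{q/2}}\,Z .
$$

Every soliton in every gap thus has $gN\ge2(JK)^{q/2}/\Gamma$. This completes the proof of Result A.

## V. Stable chiral discrete solitons

### Existence and stability

This part adapts the arguments of Refs. [6,20], and it applies to ladders as well as to the plane. Let

$$
B(N)=\sup_{\|\Psi\|^2=N}(\mathcal E-E_*N)\ge0 .
$$

By Eq. (3), $B(N)>0$ exactly when $N>N_c$. For $0<N<N_c$ every state has $\mathcal E-E_*N<0$, so there is no maximizer. The function

$$
\frac{B(N)}N=\sup_{\|\psi\|=1}\left[\frac{gN}2\|\psi\|_4^4-\langle\psi,(E_*-H)\psi\rangle\right]
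$$

is convex and vanishes at $N=0$. Hence $B(tN)\le t^2B(N)$ for $0\le t\le1$.

Let $N>N_c$. Since $\mathcal E-E_*N\le gN\|\Psi\|_\infty^2/2$, every maximizing sequence has, after translations, a subsequence with a nonzero weak limit. If this limit contains $tN$ particles, the splitting used in Sec. IV gives

$$
B(N)\le\left[t^2+(1-t)^2\right]B(N).
$$

Thus $t=1$, and the subsequence converges in norm to a maximizer. Every maximizer solves Eq. (2) with

$$
\mu N=\mathcal E+\tfrac g2\|\Psi\|_4^4>E_*N.\tag{21}
$$

Consider initial data whose distance to the set of maximizers tends to zero. By the conservation laws, the solutions at arbitrary times, rescaled to particle number $N$, form a maximizing sequence. Their distance to the set therefore also tends to zero. This is the nonlinear stability asserted in Result B.

The spectral criterion used in Ref. [4] also holds for each maximizer. A perturbation $e^{-i\mu t}\xi$ obeys, to first order,

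$$
\dot\xi=i\mathcal L\xi,\qquad \mathcal L\xi=(\mu-H-2g|\Psi|^2)\xi-g\Psi^2\xi^* .
$$

The operator $\mathcal L$ is symmetric for $(\cdot,\cdot)=\mathrm{Re}\langle\cdot,\cdot\rangle$, and $\mathcal L(i\Psi)=0$. So $(\Psi,\xi)$ and $(\xi,\mathcal L\xi)$ are conserved. Maximality gives $(\xi,\mathcal L\xi)\ge0$ whenever $(\Psi,\xi)=0$.

A mode with nonzero growth rate tends to zero in one time direction, so both conserved quantities vanish for it. Semidefiniteness then gives $\mathcal L\xi\in\mathbb R\Psi$. Hence $\dot\xi$, and by integration $\xi$, lies in $i\mathbb R\Psi$. But then $\dot\xi=0$, so the mode is zero.

### The threshold

On the plane at irrational flux, Eq. (10) with $E=E_*$ gives $gN_c\le Cq^{-1/3}$ for arbitrarily large $q$. Hence $N_c=0$.

On a ladder, let $e^{i\theta l}y_m$, with $\|y\|=1$, be a Bloch wave at the top of the spectrum. Multiply it by $w_l$, for any large $q$. As in Eq. (19), the expectation of $E_*-H$ is $O(q^{-2})$, while $\|\Psi\|_4^4\ge1/(3qM)$. Again $N_c=0$.

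It remains to treat the plane at $\phi=2\pi p/q$. The highest band $E_1(k)$ is the largest root of Eq. (8), so $E_*=E_1(0)$. By the Perron-Frobenius theorem, this eigenvalue of $H(0)$ is simple and has a positive unit eigenvector $a$. In particular, $\Delta'(E_*)>0$.

All roots of Eq. (8) are real, so $\Delta$ is convex on $[E_1(k),\infty)$. Therefore

$$
S-\Delta(E_1(k))\le\Delta'(E_*)\,[E_*-E_1(k)] .
$$

All bands have the same value of $\Delta$ at a given $k$, so $S-\Delta(H)\le\Delta'(E_*)(E_*-H)$. Equation (9) now gives

$$
gN_c\ge\frac{4(JK)^{q/2}}{\Delta'(E_*)}>0.\tag{22}
$$

For the upper bound, expanding Eq. (8) gives

$$
E_*-E_1(k)=D_1k_1^2+D_2k_2^2+O(|k|^4),\qquad D_1=\frac{q^2J^q}{\Delta'(E_*)},\quad D_2=\frac{q^2K^q}{\Delta'(E_*)}.
$$

We test Eq. (3) with an effective-mass packet of the kind used in Ref. [8],

$$
\Psi_{l,m}=\frac1{2\pi}\int\hat\chi(k)\,e^{i(k_1l+k_2m)/L}\,a_m(k/L)\,d^2k .
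$$

Here $a(k)$ is a smooth unit eigenvector with $a(0)=a$, and $\hat\chi$ is smooth with compact support. As $L\to\infty$,

$$
\|\Psi\|^2\sim\frac{L^2}q\|\chi\|^2,\qquad\|\Psi\|_4^4\sim\frac{L^2}q\|a\|_4^4\|\chi\|_4^4,\qquad
\langle\Psi,(E_*-H)\Psi\rangle\to\frac1q\sum_{i=1}^2D_i\|\partial_i\chi\|^2 .
$$

Letting $\chi$ approach $\exp(-x_1^2/2D_1-x_2^2/2D_2)$ gives $gN_c\le4\pi\sqrt{D_1D_2}/(q\|a\|_4^4)$.

Exchanging $J$ and $K$ amounts to a rotation of the lattice and a change of gauge. It preserves $N_c$ and exchanges $D_1$ with $D_2$. It also replaces $a$ by the positive unit vector

$$
\tilde a_l=q^{-1/2}\sum_ma_me^{ilm\phi},
$$

since this unitary transform intertwines the periodic versions of $h_0$ and $\tilde h_0$. Thus

$$
gN_c\le\frac{4\pi\sqrt{D_1D_2}}{qP},\qquad P=\max\left(\|a\|_4^4,\|\tilde a\|_4^4\right).\tag{23}
$$

We have $\|a\|_1^2=q\tilde a_0^2\le q\sqrt P$. Equation (7) then gives $qP^{3/2}\ge1$, that is, $P\ge q^{-2/3}$.

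To bound $D_2$, use trial vectors for $H(0,k_2)$ with moduli $a_m$. Their bond phases $\gamma_m$ can be chosen freely subject to $\sum_m\gamma_m=qk_2$, and

$$
E_*-E_1(0,k_2)\le K\sum_ma_ma_{m+1}\gamma_m^2 .
$$

We minimize over the phases, and then use Jensen's inequality together with $2\sqrt{a_ma_{m+1}}\le a_m+a_{m+1}$. The result is

$$
D_2\le\frac{Kq^2}{\sum_m(a_ma_{m+1})^{-1}}\le\frac{K\|a\|_1^2}q\le K\sqrt P .
$$

By symmetry, $D_1\le J\sqrt P$. Since $D_2/D_1=(K/J)^q$, we obtain

$$
\sqrt{D_1D_2}\le\sqrt{JK}\,\kappa^{(q-1)/2}\sqrt P .
$$

Inserting this and $P\ge q^{-2/3}$ into Eq. (23) proves Eq. (5).

For Eq. (6), we may assume $J\ge K$. Then $\Delta(x)=J^q\operatorname{tr}A_q(x)+2K^q$, where $A_n$ is the $n$-step transfer matrix of $\tilde h_\eta$, here at $\eta=0$. At the limiting irrational flux, the Lyapunov exponent of $\tilde h_\eta$ on its spectrum equals $\max(0,\ln(K/J))=0$ [21]. The uniform subadditive ergodic theorem [22] then gives, for each $\epsilon>0$, an $n$ with $\|A_n(E_*)\|<e^{\epsilon n}$ for all $\eta$.

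This strict inequality persists for nearby fluxes and energies, and $E_*$ is continuous in the flux [23]. Splitting $A_q$ into blocks of length $n$, we find a fixed $\delta_0>0$ such that

$$
\Delta'(E_*)\le\Delta(E_*+\delta_0)/\delta_0\le C_\epsilon J^qe^{\epsilon q}
$$

for all $p/q$ close to the limit. The first inequality uses convexity and $\Delta(E_*)>0$. Together with Eqs. (22) and (5), this proves Eq. (6) and completes Result B.

### Chiral currents

Let $\Psi$ be a fundamental soliton. For any $\Phi$ with the same norm, we insert $|\Phi|^4\ge2|\Psi|^2|\Phi|^2-|\Psi|^4$ into $\mathcal E(\Phi)\le\mathcal E(\Psi)$. With Eq. (21) this gives $H+g|\Psi|^2\le\mu$. The diagonal elements of this operator inequality are

$$
\mu-g|\Psi_{l,m}|^2\ge0.\tag{24}
$$

Next we use positivity in Fourier space, an idea familiar from Fourier rearrangement [24]. Write $\Psi_{l,m}=\int f_m(k)e^{ikl}$, where integrals and convolutions use the measure $dk/2\pi$ on the circle. Then

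$$
\mathcal E=\sum_m\int\left[2J\cos(k+m\phi)|f_m|^2+2K\,\mathrm{Re}(f_m^*f_{m+1})+\frac g2|f_m*f_m|^2\right].
$$

Replacing $f_m$ by $F_m=|f_m|$ cannot lower $\mathcal E$, so it gives another fundamental soliton. That soliton decays exponentially, so each $F_m$ is real analytic. With its chemical potential $\mu'$, it satisfies

$$
[\mu'-2J\cos(k+m\phi)]F_m=K(F_{m+1}+F_{m-1})+g\,F_m*F_m*F_m(-\,\cdot).
$$

If $F_m\not\equiv0$, it is positive almost everywhere. The convolution is then positive everywhere, and hence so is $F_m$. The rung term spreads this positivity to all legs.

Equality in the quartic term requires the phase of $f_m(k)f_m(k')$ to depend only on $k+k'$. So $f_m/F_m$ is a constant times $e^{-ikl_m}$, with $l_m$ an integer. Equality in the rung term makes these factors the same on all legs. After a translation and a global phase change, we thus have $f_m>0$, and therefore

$$
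\Psi_{0,m}>|\Psi_{l,m}|\qquad\text{for all $m$ and all }l\neq0.\tag{25}
$$

Let $0<|\phi|\le\pi/2$, and suppose that $j_{0,1;m}=j_{1,2;m}=0$ on every leg. The first condition makes $b_m=e^{im\phi}\Psi_{1,m}$ real. By current conservation in column $l=1$, the rung current

$$
j_{1;m,m+1}=2Kb_mb_{m+1}\sin\phi
$$

is independent of $m$. It vanishes at the boundary or at infinity, so $b_mb_{m+1}=0$ for all $m$.

Multiply Eq. (2) at the site $(1,m)$ by $e^{im\phi}$ and take the real part. Using Eq. (25), we get

$$
(\mu-gb_m^2)b_m-K\cos\phi\,(b_{m+1}+b_{m-1})=J\left[\Psi_{0,m}+\mathrm{Re}\left(e^{2im\phi}\Psi_{2,m}\right)\right]>0.\tag{26}
$$

If $b_m\neq0$, its neighbors vanish, and Eqs. (24) and (26) give $b_m>0$. So all $b_m$ are nonnegative. Since $\cos\phi\ge0$, Eq. (26) then excludes $b_m=0$ on every leg. This contradicts $b_mb_{m+1}=0$.

Some leg therefore carries a current across one of these two cuts. The total current across a cut vanishes in a localized stationary state, so another leg carries a current in the opposite direction.

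Finally, let $\phi$ be arbitrary and $N\to\infty$. Choose coordinates, gauge and phase so that the largest amplitude is $s=\Psi_{0,0}>0$. Comparison with a single occupied site gives $\mathcal E\ge gN^2/2$, and hence $s^2\ge N-2E_*/g$. Thus $g|\Psi|^2\le2E_*$ away from the origin, and Eq. (2) at the origin gives $\mu=gN+O(1)$. Away from the origin, Eq. (2) is solved by a convergent Neumann series in $1/\mu$:

$$
\Psi_{0,\pm1}=\frac{Ks}\mu\left[1+O(\mu^{-1})\right],\qquad
\Psi_{1,\pm1}=\frac{JKs}{\mu^2}\left[1+e^{\mp i\phi}+O(\mu^{-1})\right].
$$

The first-order profile gives $\mathcal E=gN^2/2+(2J^2+n_rK^2)/g+O(N^{-1})$, where $n_r$ is the number of rung bonds at the central site. Such a profile can be used as a trial state at any site, so for $M\ge3$ the maximizer is centered on an inner leg. On the legs adjacent to the center,

$$
j_{0,1;\pm1}=\mp\frac{2J^2K^2\sin\phi}{g^3N^2}+O(N^{-3}).\tag{27}
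$$

Together with the vanishing of the total current across a cut, this completes Result C. For $M=3$, Eq. (27) describes opposite currents on the two edges, as observed in Ref. [4]. At any $N$, complex conjugation maps the solitons at $\phi$ to those at $-\phi$ and reverses every current.

## VI. Concluding remarks

We have shown that the flux alone decides whether planar gap solitons need a minimum particle number: a threshold is present at every rational flux and absent at every irrational one. By Eq. (5), the planar threshold $N_c(\phi)$ behaves like Thomae's function, being continuous at irrational fluxes and discontinuous at rational ones. For the hopping ratio $K/J=1/2$ of Ref. [4], it satisfies $gN_c\le4\pi J\,2^{-q/2}q^{-2/3}$, so moderate denominators already suppress it strongly. On ladders with $0<|\phi|\le\pi/2$, stable chiral solitons exist for every width and particle number.

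Several questions are left open. The exponents $1/3$ and $2/3$ may not be optimal. Our stability results concern energy maximizers, and they do not cover other branches or the solitons in finite gaps. Nonlinear stability is proved for the set of maximizers, whose uniqueness we have not established. For $\pi/2<|\phi|<\pi$, chirality is proved only at large $N$.
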